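\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\TFVS}{\textsf{TFVS}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{A Simpler Exact and Parameterized Algorithm for\\ Feedback Vertex Set in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{tournament} is an orientation of a complete graph, and a \emph{feedback vertex set} is a set of vertices that meets all of its directed cycles. Kumar and Lokshtanov showed that one can decide whether an $n$-vertex tournament has a feedback vertex set of size at most $k$ in time $O(1.6181^k+n^{O(1)})$ and in time $O(1.466^n)$. We give a short, self-contained proof of their theorem. For the bound in $k$ we guess a constant number of vertices and order the resulting blocks greedily. No kernel, approximation algorithm or graph partitioning theorem is needed. For the bound in $n$ we show that a one-line recurrence takes time $O(1.4143^n)$ when its values are stored. A separate refinement lowers the parameterized bound to $O(1.601^k+n^{O(1)})$.
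\end{abstract}

\section{Introduction}

A vertex set of a directed graph is a \emph{feedback vertex set} if deleting it leaves no directed cycle. In {\sc Feedback Vertex Set in Tournaments} (\TFVS) the input is an integer $k$ and a \emph{tournament} $T$, that is, an orientation of the complete graph on $n$ vertices. The question is whether $T$ has a feedback vertex set with at most $k$ vertices.

Raman and Saurabh~\cite{RS} solved \TFVS{} in time $2.42^kn^{O(1)}$, Dom et al.~\cite{Dom} in time $2^kn^{O(1)}$, and Gaspers and Mnich~\cite{GM} in time $O(1.674^n)$. Kumar and Lokshtanov~\cite{KL} improved on all of these with one algorithm whose running time is both $O(1.6181^k+n^{O(1)})$ and $O(1.466^n)$. Their result has been extended to bipartite tournaments~\cite{KLbip} and to the subset version of the problem~\cite{JKKS}. Combined with the monotone local search of Fomin et al.~\cite{FGLS}, it also gives time $O(1.3820^n)$. We know of no proof of the parameterized bound that is simpler than the original one.

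Our main result is such a proof (Theorem~\ref{main}). It is deterministic and relies on no outside results. The arXiv version of~\cite{KL} prints the base as $1.618$, but its recurrence solves to the golden ratio $\varphi=1.61803\ldots$, and the conference version states $1.6181$. After completing the proof we show how to lower the base to $1.601$ (Theorem~\ref{better}), so the bound also holds as first printed.

\smallskip
\noindent
{\bf Methods.} We keep the following plan from~\cite{KL}. Split the tournament into a sequence of blocks so that every backward arc between blocks, called a \emph{conflict}, has an endpoint in the solution. Branch on vertices with at least two conflicts. Then solve the case where the conflicts form a matching. The branching is routine. Nearly all the work in~\cite{KL} is in the first and last steps, and we replace both.

In~\cite{KL} the blocks have polylogarithmic size. They are found using a kernel, an approximate solution and two rounds of subexponential enumeration. We allow blocks of any size and ask only that they spread out a certain set of at most $3k$ vertices. A greedy argument shows that such blocks are described by a constant number of vertices, so we can try all descriptions.

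For a matching of $m$ conflicts, \cite{KL} proves a balanced edge partition theorem by local search with eight cases, and applies it recursively. We process the blocks one at a time, in an order in which at most about $2m/3$ conflicts join processed and unprocessed blocks. The existence of this order takes a few lines to prove.

The bound in $n$ is independent of all this. We build the acyclic subtournament from left to right and remember only the common out-neighborhood of the chosen vertices. Storing the values of a recursion is a classical device~\cite{Robson}, and Li and Wu~\cite{LW} use a related left-to-right dynamic program on a restricted class of tournaments. Our observation is that in every tournament only $O(n2^{n/2})$ sets arise.

\smallskip
\noindent
{\bf Organization of the paper.} Section~\ref{pre} fixes notation and Section~\ref{blocks} constructs the blocks. Section~\ref{algo} proves the main theorem, assuming one lemma on the matching case. Section~\ref{order} gives the order of the blocks, and Section~\ref{match} uses it to prove that lemma. Section~\ref{beyond} contains the improvement to $1.601^k$ and a polynomial space variant. Theorem~\ref{main} does not depend on it.

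\section{Preliminaries}\label{pre}

\noindent
{\bf Graph Notation.} Throughout, $T$ is a tournament on a set $V$ of $n$ vertices, and we may assume $1\le k\le n$. We write $N^+(v)$ and $N^-(v)$ for the sets of out- and in-neighbors of $v$ in $T$, and put $N^-[v]=N^-(v)\cup\{v\}$. An acyclic tournament has a unique \emph{topological order}, in which all arcs point forward. A \emph{vertex cover} of an undirected graph is a set of vertices meeting every edge. Multigraphs may have parallel edges but no loops.

\smallskip
\noindent
{\bf Preliminary Results.} For $X\subseteq V$ and an integer $d\ge1$, let $f_d(X)$ be the minimum size of a feedback vertex set of $T[X]$ if this is at most $d$, and $\infty$ otherwise.

\begin{lemma}[folklore]\label{local}
The value $f_d(X)$ can be computed in time $3^dn^{O(1)}$.
\end{lemma}
\begin{proof}
A shortest directed cycle in a tournament is a triangle, since a chord would give a shorter one. Branch on which vertex of a triangle to delete, to depth at most $d$.
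\end{proof}

\begin{lemma}[folklore]\label{additive}
For constants $1<c<c'$ and $a$, we have $c^kn^a=O((c')^k+n^{O(1)})$.
\end{lemma}
\begin{proof}
Either $n^a\le(c'/c)^k$, or $k=O(\log n)$ and $c^k$ is polynomial in $n$.
\end{proof}

\section{Finding a Few Light Blocks}\label{blocks}

We describe each block by two vertices, which are meant to be its first and last vertices outside the solution.

\begin{definition}\label{defblocks}
Let $u_1,v_1,\dots,u_q,v_q$ be a sequence of vertices. Start with $R=V$, and in rounds $i=1,\dots,q$ do the following:
\begin{enumerate}
\item[(a)] remove $N^-(u_i)$ from $R$;
\item[(b)] set $B_i=R\cap N^-[v_i]$ and remove $B_i$ from $R$.
\end{enumerate}
The disjoint sets $B_1,\dots,B_q$ are the \emph{blocks} of the sequence, and $P$ is the set of vertices in no block. The \emph{conflict graph} $G$ has vertex set $V\setminus P$, and an undirected edge for every arc of $T$ that goes from a block to an earlier block. A subgraph of $G$ is \emph{$d$-light} if each block contains at most $d$ of its non-isolated vertices.
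\end{definition}

Until Section~\ref{beyond} we use the next lemma only with $\Delta=1$.

\begin{lemma}\label{structure}
Let $H$ be a feedback vertex set of $T$ of size at most $k$, and let $d,\Delta\ge1$ be integers. There is a sequence with $q\le(2\Delta+1)k/d+1$ such that
\begin{enumerate}
\item $P\subseteq H$, and $H\setminus P$ is a vertex cover of $G$;
\item each block contains at most $d$ vertices of $H$;
\item if $C\subseteq H$ and $G-C$ has maximum degree at most $\Delta$, then $G-C$ is $d$-light.
\end{enumerate}
\end{lemma}
\begin{proof}
Order $A=V\setminus H$ topologically. Let $Z$ consist of $H$ together with, for each $h\in H$, the first $\Delta$ out-neighbors and the last $\Delta$ in-neighbors of $h$ in $A$ (all of them if there are fewer). Then $|Z|\le(2\Delta+1)k$.

We choose the sequence round by round, keeping $R\cap A$ a final segment of $A$, and stop when this segment is empty. Let $u_i$ be its first vertex. Step (a) then removes only vertices of $H$; call the remaining set $R_i$. Let $v_i$ be the last vertex $v$ of $R_i\cap A$ such that
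\begin{equation}\label{eq}
|R_i\cap N^-[v]\cap Z|\le d.
\end{equation}
Such a vertex exists because $R_i\cap N^-[u_i]=\{u_i\}$. Step (b) removes from $A$ exactly the segment from $u_i$ to $v_i$.

For $i<q$ the vertex $u_{i+1}$ violates~\eqref{eq}, so it has at least $d$ in-neighbors in $R_i\cap Z$. These lie in $R_i\setminus R_{i+1}$. As $R_1\supseteq R_2\supseteq\cdots$, we get $(q-1)d\le|Z|$, which is the bound on $q$.

The blocks cut $A$ into consecutive segments, in order, and this gives property 1. Each block has at most $d$ vertices of $Z$, which gives property 2. For property 3 it suffices to show that a vertex $a\in A$ with a neighbor $h$ in $G-C$ lies in $Z$. By property 1, $h\in H$. Suppose the arc goes from $h$ to $a$, so that the block of $a$ precedes that of $h$. Every out-neighbor of $h$ that comes before $a$ in $A$ also lies in a block preceding that of $h$, and so is adjacent to $h$ in $G-C$. Hence $a$ is among the first $\Delta$ out-neighbors of $h$ in $A$. If the arc goes from $a$ to $h$, then symmetrically $a$ is among the last $\Delta$ in-neighbors of $h$ in $A$.
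\end{proof}

\section{The Algorithm for Tournament Feedback Vertex Set}\label{algo}

Once the blocks are fixed, it remains to cover the conflicts and to make each block acyclic. For a vertex cover $S$ of $G$, define
\[
\cost(S)=|P|+|S|+\sum_{i=1}^q f_d(B_i\setminus S).
\]

\begin{lemma}\label{cost}
For every sequence and every vertex cover $S$ of its conflict graph, $T$ has a feedback vertex set of size at most $\cost(S)$. If the sequence is the one given by Lemma~\ref{structure} for $H$, and $S\subseteq H$, then $\cost(S)\le|H|$.
\end{lemma}
\begin{proof}
In $T-(P\cup S)$ all arcs between blocks point forward, so every cycle lies inside one block. This proves the first claim. For the second, $H\cap(B_i\setminus S)$ is a feedback vertex set of $T[B_i\setminus S]$ of size at most $d$. These $q$ sets, $P$ and $S$ are disjoint subsets of $H$.
\end{proof}

A \emph{completion} of a set $C\subseteq V(G)$ is the union of $C$ and an inclusion-minimal vertex cover of $G-C$. If the edges of $G-C$ form a matching of size $m$, there are $2^m$ completions. The following lemma, proved in Section~\ref{match}, avoids trying them all.

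\begin{lemma}\label{matching}
If $G-C$ is $d$-light and its edges form a matching of size $m$, then the minimum cost of a completion of $C$ can be computed in time $2^{2m/3}\,12^d\,n^{O(1)}$.
\end{lemma}

Since $2^{2/3}<\varphi$, this is fast enough to finish off the branching of~\cite{KL}.

\begin{lemma}\label{param}
For every fixed $0<\varepsilon\le1$, \TFVS{} can be solved in time $(12^\varepsilon\varphi)^k\,n^{O(1/\varepsilon)}$.
\end{lemma}
\begin{proof}
Put $d=\lceil\varepsilon k\rceil$. For each of the $n^{O(1/\varepsilon)}$ sequences with $q\le3k/d+1$, run the following recursive procedure, starting from $C=\emptyset$. The \emph{budget} of a call is $b=k-|P|-|C|$, and calls with negative budget are skipped.
\begin{itemize}
\item If some vertex $v$ has degree at least two in $G-C$, make two calls. In the first add $v$ to $C$. In the second add to $C$ all neighbors of $v$ in $G-C$.
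\item Otherwise the edges of $G-C$ form a matching, say of size $m$. If $m\le b$ and $G-C$ is $d$-light, apply Lemma~\ref{matching}, and answer {\sc yes} if the result is at most $k$.
\end{itemize}
If no call answers {\sc yes}, answer {\sc no}.

An answer {\sc yes} is correct by Lemma~\ref{cost}. Conversely, let $H$ be a feedback vertex set of size at most $k$, and consider the sequence from Lemma~\ref{structure} with $\Delta=1$. Since $H\setminus P$ covers $G$, at each branching one of the two calls preserves $C\subseteq H$. So we reach a matching with $C\subseteq H$. There $G-C$ is $d$-light and $H\setminus P$ contains a completion of $C$. Thus $m\le b$, and by Lemma~\ref{cost} the answer is {\sc yes}.

For the running time, give a call the weight $\varphi^b\ge1$. As $\varphi^{b-1}+\varphi^{b-2}=\varphi^b$, the calls at any one depth have total weight at most $\varphi^k$. The depth is at most $k$. Apart from recursion, a call takes time at most $12^dn^{O(1)}$ times its weight. Each sequence therefore takes time $\varphi^k12^dn^{O(1)}$.
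\end{proof}

The bound in terms of $n$ needs no blocks.

\begin{lemma}\label{exact}
\TFVS{} can be solved in time $2^{n/2}n^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\alpha(X)$ be the largest number of vertices in an acyclic subtournament of $T[X]$. We must decide whether $\alpha(V)\ge n-k$. We have $\alpha(\emptyset)=0$, and choosing the first vertex of the subtournament gives, for $X\ne\emptyset$,
\[
\alpha(X)=1+\max_{v\in X}\alpha\bigl(X\cap N^+(v)\bigr).
\]
Evaluate $\alpha(V)$ by this recurrence, storing the values in a balanced search tree so that no set is evaluated twice. Every set that arises, other than $V$, has the form
\[
N^+(a_1)\cap\dots\cap N^+(a_j)\cap N^+(v)\qquad\text{with } j\ge 0 \text{ and } a_1,\dots,a_j\in N^-(v),
\]
where $v$ is the vertex chosen last. For fixed $v$, such a set is a subset of $N^+(v)$, and it is also determined by a subset of $N^-(v)$. One of these two neighborhoods has fewer than $n/2$ vertices. Hence at most $1+n2^{n/2}$ sets arise.
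\end{proof}

\begin{theorem}\label{main}
\TFVS{} has a deterministic algorithm whose running time is both $O(1.4143^n)$ and $O(1.6181^k+n^{O(1)})$.
\end{theorem}
\begin{proof}
Fix $\varepsilon$ with $12^\varepsilon\varphi<1.6181$. Alternate between steps of the algorithms of Lemmas~\ref{param} and~\ref{exact} until one of them stops. The bounds follow from $\sqrt2<1.4143$ and Lemma~\ref{additive}.
\end{proof}

The polynomial obtained in this way has large degree. To avoid this, one may first apply the polynomial time reduction to $O(k^3)$ vertices of Dom et al.~\cite{Dom} and take $d=\lceil\sqrt k\,\rceil$. The procedure of Lemma~\ref{param} then takes time $\varphi^k2^{O(\sqrt k\log k)}$.

It remains to prove Lemma~\ref{matching}.

\section{A Greedy Ordering Lemma}\label{order}

The \emph{cut} of a vertex set in a multigraph is the number of edges with exactly one endpoint in the set. The following elementary bound on cutwidth takes the place of the partition theorem of~\cite{KL}.

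\begin{lemma}\label{greedy}
The vertices of a multigraph with $m$ edges and maximum degree at most $d$ can be ordered, in polynomial time, so that every prefix has cut at most $2m/3+d$.
\end{lemma}
\begin{proof}
Extend the prefix one vertex at a time. If its cut is at most $2m/3$, append any vertex. Otherwise fewer than $m/3$ edges have both endpoints outside the prefix. Summed over the outside vertices, the number of edges to the prefix is then more than $2m/3$, and the number of edges to other outside vertices is less than $2m/3$. So some outside vertex has more edges of the first kind than of the second, and appending it lowers the cut.
\end{proof}

\section{Conflict Graphs of Degree at Most One}\label{match}

We combine this order with standard dynamic programming; see~\cite{BB}.

\begin{lemma}\label{dp}
Let $g_1,\dots,g_q$ be functions, each of at most $d$ Boolean variables. Suppose that for every $j$ at most $w$ variables occur both among $g_1,\dots,g_j$ and among $g_{j+1},\dots,g_q$. Then the minimum of $g_1+\dots+g_q$ can be found with $O(q2^{w+d})$ function evaluations and table operations.
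\end{lemma}
\begin{proof}
Let $X_j$ be the set of variables shared in this way, so $X_0=X_q=\emptyset$. For each assignment to $X_j$, let $F_j$ be the minimum of $g_1+\dots+g_j$ over its extensions. Then $F_0=0$, and $F_q$ is the answer. Let $Y_j$ consist of $X_{j-1}$ and the variables of $g_j$, so that $X_j\subseteq Y_j$ and $|Y_j|\le w+d$. Variables of $g_1,\dots,g_{j-1}$ outside $X_{j-1}$ do not occur again. Hence the table $F_j$ is obtained by going through the assignments to $Y_j$ and keeping the least value of $F_{j-1}+g_j$ for each restriction to $X_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{matching}]
A completion $S$ is given by one Boolean variable per edge of $G-C$, which selects an endpoint. Its cost is $|P|+|C|+m+\sum_i f_d(B_i\setminus S)$. The $i$th term of the sum depends only on the at most $d$ edges that meet $B_i$, and takes time $3^dn^{O(1)}$ to evaluate by Lemma~\ref{local}. Regard the edges of $G-C$ as a multigraph whose vertices are the blocks, and order the terms by Lemma~\ref{greedy}. Lemma~\ref{dp} applies with $w=2m/3+d$ and gives time $2^{2m/3+2d}\,3^d\,n^{O(1)}$.
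\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Going Below the Golden Ratio}\label{beyond}

To improve the base we stop branching earlier, and leave paths on three vertices to the dynamic program. This calls for a sharper form of Lemma~\ref{greedy}.

\begin{lemma}\label{sharp}
Lemma~\ref{greedy} holds with $m/2+d$ in place of $2m/3+d$.
\end{lemma}
\begin{proof}
Assume $m\ge1$ and list the isolated vertices first. Let $U$ be the set of vertices not yet listed, $r$ the sum of their degrees, and $e$ the number of edges inside $U$. We maintain $4me\ge r(r-d)$, which holds initially since $r=2m$ and $e=m$. It implies that the cut is
\[
r-2e\le\frac{r(2m-r)}{2m}+\frac{rd}{2m}\le\frac m2+d.
\]
By averaging, some vertex of $U$, of degree $x$ say, has at most $2ex/r$ edges to $U$. List it next. The new values satisfy $r'=r-x$ and $e'\ge e(r-2x)/r$. If $r'\le d$ the invariant is trivial. Otherwise $r>2x$, and
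\[
4me'\ge(r-d)(r-2x)=r'(r'-d)+x(d-x)\ge r'(r'-d).\qedhere
\]
\end{proof}

\begin{lemma}\label{paths}
Suppose $G-C$ is $d$-light and its components are $s$ single edges, $t$ paths on three vertices, and isolated vertices. Then the minimum cost of a completion of $C$ can be computed in time $2^{s/2+3t/4}\,12^d\,n^{O(1)}$.
\end{lemma}
\begin{proof}
Each of the $s+t$ components has two minimal vertex covers, and so gives one Boolean variable. The cost of a completion $S$ is $|P|$ plus the sum of the terms $|B_i\cap S|+f_d(B_i\setminus S)$, each of which depends on at most $d$ variables. Form a multigraph on the blocks by doubling each single edge, closing each path to a triangle, and dropping loops. It has at most $2s+3t$ edges and maximum degree at most $2d$. A component with vertices both inside and outside a set of blocks contributes exactly two to its cut. So with the order of Lemma~\ref{sharp}, Lemma~\ref{dp} applies with $w=s/2+3t/4+d$.
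\end{proof}

\begin{theorem}\label{better}
Theorem~\ref{main} holds with $1.601$ in place of $1.6181$.
\end{theorem}
\begin{proof}
We modify the procedure of Lemma~\ref{param}, now trying all sequences with $q\le5k/d+1$. If $G-C$ has a vertex of degree at least three, give the call the weight $W=1.6^b$. Otherwise put $W=1.6^b\,0.9^s\,0.96^t$, where $s$ components of $G-C$ are single edges and $t$ are paths on at least three vertices. In the latter case we also skip the call if $b<s+t$. Thus every call made has $W\ge1$.

Branch as before, on a vertex $v$ chosen by the first applicable rule below. In each case the two new calls have total weight at most $W$.
\begin{enumerate}
\item $v$ has degree at least three. Here $1.6^{-1}+1.6^{-3}<1$.
\item $v$ lies on a cycle. Deleting $v$ creates a path, and $0.96\cdot1.6^{-1}+1.6^{-2}<1$.
\item $v$ is the third vertex of a path component on at least four vertices. Deleting $v$ splits off a single edge, and $0.9\cdot1.6^{-1}+1.6^{-2}<0.96$.
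\end{enumerate}
If no rule applies, the components are as in Lemma~\ref{paths}. If $G-C$ is $d$-light, we test for a completion of cost at most $k$ as follows. Put $z=b-s-t\ge0$, so that $W=1.6^z\,1.44^s\,1.536^t$.

If $z\ge t/5$, apply Lemma~\ref{paths}. We have $2^{s/2+3t/4}\le W$, because $\sqrt2<1.44$ and $2^{3/4}<1.536\cdot1.6^{1/5}$.

If $z<t/5$, note that a completion of cost at most $k$ takes the two ends, rather than the middle vertex, in at most $z$ of the $t$ paths. The number of such choices is
\[
\sum_{j\le z}\binom tj\le4^z(5/4)^t\le1.6^z\bigl(1.25\cdot2.5^{1/5}\bigr)^t\le1.6^z\,1.536^t.
\]
For each choice, add the chosen vertices to $C$ and apply Lemma~\ref{paths} to the $s$ remaining edges.

In both cases the call takes time $W\,12^dn^{O(1)}$. Correctness follows as in Lemma~\ref{param}, using Lemma~\ref{structure} with $\Delta=2$: the calls with $C\subseteq H$ are never skipped, and they lead to a $d$-light graph $G-C$ for which $H$ contains a completion of $C$. The total time is $(1.6\cdot12^\varepsilon)^kn^{O(1/\varepsilon)}$. Choose $\varepsilon$ with $1.6\cdot12^\varepsilon<1.601$ and conclude as in Theorem~\ref{main}.
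\end{proof}

\noindent
{\bf Polynomial space.} Our tables take exponential space. The theorem of~\cite{KL} makes no claim about space, but its algorithm needs no such tables. Its bounds can be recovered in polynomial space by proving Lemma~\ref{matching} with the divide and conquer of~\cite{KL}, driven by Lemma~\ref{sharp}.

If $m\le2d$, try all completions. Otherwise split the order of Lemma~\ref{sharp} at the first prefix with degree sum at least $m$. If its cut is $c\le m/2+d$, each side contains at most $m'=(m+d-c)/2$ edges. Try the $2^c$ choices on the cut and solve the two sides separately. Since $c+2m'/3\le2m/3+d$ and $m'-d\le(m-d)/2$, this takes time $2^{2m/3+O(d\log(2+k/d))}n^{O(1)}$.

For small $\varepsilon$, the procedure of Lemma~\ref{param} then still takes time $O(1.6181^k+n^{O(1)})$. It also takes time $O(1.466^n)$. To see this, weigh a call by $1.4656^p$, where $p$ is the number of non-isolated vertices of $G-C$. The two branches lower $p$ by at least one and at least three, $1.4656^{-1}+1.4656^{-3}<1$, and $2^{2m/3}=2^{p/3}$ when the edges form a matching.

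\end{document}
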